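# Face numbers of Buchsbaum complexes in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terai conjectured a characterization of the $h$-vectors of $(d-1)$-dimensional Buchsbaum complexes whose reduced homology vanishes below dimension $d-2$. Murai proved it for $d=3$. We prove it for every $d$ and all sufficiently large $h_{d-1}$. We also construct explicit extremal complexes on $n$ vertices whenever $\gcd(d,n-1)=1$. Finally, we show that the Novik–Swartz inequalities characterize, up to lower-order terms, the face numbers of Buchsbaum complexes with arbitrary prescribed Betti numbers.

## 1. Introduction

Fix a field $K$. Homology has coefficients in $K$, and $\beta_i=\dim\tilde H_i$. A simplicial complex is *Buchsbaum* if it is pure and all its vertex links are Cohen–Macaulay (CM).

Stanley [St] proved that the $h$-vectors of CM complexes are exactly the $M$-vectors: $h_0=1$, $h_1\ge0$ and $0\le h_{j+1}\le h_j^{\langle j\rangle}$, where $a^{\langle j\rangle}$ is Macaulay's function. The corresponding problem for Buchsbaum complexes has been posed in two forms.

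### Terai's conjecture

Call a $(d-1)$-dimensional complex *good* if it is Buchsbaum and $\beta_i=0$ for $i\le d-3$. Terai [Te] proved that the $h$-vector of a good complex satisfies
$$(1,h_1,\dots,h_{d-1})\text{ is an }M\text{-vector},\qquad -\tfrac1d\,h_{d-1}\le h_d\le h_{d-1}^{\langle d-1\rangle},\tag{T}$$
and he conjectured the converse. The case $h_d\ge0$ follows from Stanley's theorem.

Murai [Mu] proved the conjecture for $d=3$, building on Hanano [Ha] and Terai–Yoshida [TY1]. For $d\ge4$, to my knowledge, only special families of extremal complexes were known, such as those obtained by Alexander duality in [TY1].

**Theorem A.** *For every $d\ge3$ there is $H(d)$ such that, over any field, an integer vector $(1,h_1,\dots,h_d)$ with $h_{d-1}\ge H(d)$ is the $h$-vector of a good complex if and only if it satisfies* (T).

The next result needs no largeness assumption.

**Theorem B.** *Let $n>d\ge3$ and $\gcd(d,n-1)=1$. There is an explicit, cyclically symmetric, good $(d-1)$-dimensional complex on $n$ vertices with complete $(d-2)$-skeleton and acyclic vertex links. Consequently, Terai's conjecture holds whenever $-d\,h_d\le\binom{n-2}{d-1}\le h_{d-1}$ for some such $n$.*

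When $h_d\le0$, our complexes have $\beta_{d-1}=0$ and $\beta_{d-2}=-h_d$. If the $(d-2)$-skeleton is also complete, the face ring has a $d$-linear resolution by Hochster's formula. Thus we obtain the case $q=d$ of the Terai–Yoshida existence conjecture for Buchsbaum rings with $q$-linear resolution [TY1], in every large codimension $c$ and whenever $\gcd(d,c-1)=1$.

### Arbitrary Betti numbers

Given integer vectors $f=(f_0,\dots,f_{d-1})$ and $\beta=(\beta_0,\dots,\beta_{d-1})$, let $h$ be the $h$-vector determined by $f$. For $1\le j\le d$ put
$$a_j=h_j-\binom dj\sum_{l=1}^j(-1)^{j-l}\beta_{l-1},\qquad h'_j=a_j+\binom dj\beta_{j-1}.$$
Call $(f,\beta)$ *admissible* if all $\beta_i$ and $a_j$ are nonnegative, $a_d=0$ (the Euler–Poincaré relation), and
$$h'_{j+1}\le a_j^{\langle j\rangle}\qquad(1\le j\le d-1).$$

Novik and Swartz [NS] proved that every Buchsbaum complex gives an admissible pair, and they asked whether there are other restrictions [NS, Problem 7.10]. Murai [Mu], using [TY2], showed that there are. The analogous problem for simplicial posets was solved by Browder and Klee [BK]. We show that for simplicial complexes all further restrictions are of lower order.

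**Theorem C.** *For all $d\ge2$ and $\varepsilon>0$ there is $n_0$ such that the following hold for every admissible pair $(f,\beta)$ with $f_0\ge n_0$.*

1. *There is a $(d-1)$-dimensional Buchsbaum complex $\Delta$ with Betti numbers exactly $\beta$ and with $|f_i(\Delta)-f_i|\le\varepsilon f_i$ for all $i$.*
2. *Suppose that for $1\le j\le d-1$ there are integers $0\le\bar a_j\le a_j-\varepsilon f_{j-1}$ with $h'_{j+1}\le\bar a_j^{\langle j\rangle}$. Then one can take $f(\Delta)=f$.*

I do not settle Terai's conjecture in full: for each $d\ge4$, Theorem A leaves finitely many values of $h_{d-1}$.

## 2. Preliminaries

In Sections 2–4, put $k=d-1$. Write $\sigma+y$ and $\sigma-y$ for adding and deleting a vertex. In chains, sets denote oriented simplices, viewed in an exterior algebra.

For a Buchsbaum complex of dimension $d-1\ge1$, summing the Euler characteristics of the vertex links gives [Mu, proof of Lemma 2.3]
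$$d\,h_d+h_{d-1}=\sum_v\beta_{d-2}(\operatorname{lk}v).\tag{1}$$

**Lemma 1.** *Let $\Sigma$ be CM of dimension $d-1$. Let $\Delta$ have dimension at most $d-1$ and the same faces of size at most $d-1$ as $\Sigma$.*

(a) *If $\tilde H_{d-2}(\Delta)=0$, then $\Delta$ is CM of dimension $d-1$.*

(b) *If $\tilde H_{d-3}(\operatorname{lk}_\Delta v)=0$ for every vertex $v$, then $\Delta$ is good.*

*Proof.* (a) Let $\sigma$ be a face with $|\sigma|\le d-1$. Its links in $\Delta$ and $\Sigma$ agree below the top dimension. So it suffices to show that $\partial(F\setminus\sigma)$ bounds in $\operatorname{lk}_\Delta\sigma$ for every facet $F\supseteq\sigma$ of $\Sigma$. Write $\partial F=\partial\gamma$ with $\gamma$ a chain of $\Delta$. Keeping the terms that contain $\sigma$ and deleting $\sigma$ from them gives the claim. The case $|\sigma|=d-1$ gives purity.

(b) Apply (a) to the vertex links. Homology in dimensions at most $d-3$ depends only on the common skeleton. ∎

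We recall Stanley's construction [St, BFS]. For a $d$-set $F$ of positive integers, let $i(F)$ be the least positive integer outside $F$, and put $r(F)=\{z\in F:z>i(F)\}$. Call $|r(F)|$ the *level* of $F$. The intervals $[r(F),F]$ are pairwise disjoint.

For an $M$-vector $h=(1,h_1,\dots,h_k)$, let $\Sigma(h)$ be the union of the intervals of the colexicographically first $h_j$ sets of each level $j\le k$. This is a complex with $h$-vector $(h,0)$. Colex order shells it, with restriction faces $r(F)$.

For $N\ge1$, let $R^*=\{x_1>\dots>x_k\}$ be the $N$-th $k$-subset of $\{3,4,\dots\}$ in colex order. Let $\Sigma_N$ have the facets $G+1$, where $G\le R^*$ is a $k$-subset of $\{2,3,\dots\}$. This family is closed under $F\mapsto F-z+i(F)$ for $z\in r(F)$. So $\Sigma_N$ is also shelled by colex order with restriction faces $r(F)$, and $h_k(\Sigma_N)=N$.

Put $V_i=[x_{i+1}-1]$ for $i<k$, and $V_k=\{1\}$. The faces of $\Sigma_N$ of size at most $k$ form the complex
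$$S_N=\bigsqcup_{i=0}^k\bigl\{\{x_1,\dots,x_i\}\cup\tau:\ \tau\subseteq V_i,\ |\tau|\le k-i\bigr\}.$$

**Lemma 2.** *Suppose some $(d-1)$-dimensional complex $\Delta$ has $(d-2)$-skeleton $S_N$ and acyclic vertex links. Then every vector satisfying* (T) *with $h_k\ge N$ and $-N/d\le h_d\le0$ is the $h$-vector of a good complex with $\beta_{d-1}=0$.*

*Proof.* By Lemma 1 and (1), $\Delta$ is good and $h_d(\Delta)=-N/d$. Acyclicity of the links gives $\beta_{d-1}(\Delta)=0$.

Write $\Sigma=\Sigma(1,h_1,\dots,h_k)$. The last level-$j$ facet of $\Sigma_N$ is $F_j=[d-j]\cup\{x_1,\dots,x_j\}$. We have $F_k\in\Sigma$ because $h_k\ge N$. Since $F_j-x_j\in[r(F_{j-1}),F_{j-1}]$, downward induction gives $F_j\in\Sigma$ for all $j$. Hence $\Sigma_N\subseteq\Sigma$.

Add to $\Delta$, in colex order, the facets of $\Sigma$ that are not in $\Sigma_N$. They have level at most $k$, so each step adds exactly the interval $[r(F),F]$. Such a step preserves homology. It is a shelling step in each affected vertex link, so it also preserves the hypothesis of Lemma 1(b). We reach a good complex with the $(d-2)$-skeleton of $\Sigma$ and with $h$-vector $(1,h_1,\dots,h_k,-N/d)$.

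As long as $\beta_{d-2}=-h_d$ is positive, some facet of $\Sigma$ has homologically nontrivial boundary. Adding it raises $h_d$ by one, keeps $\beta_{d-1}=0$, and preserves goodness by Lemma 1(b). ∎

## 3. Proof of Theorem B

The construction generalizes Hanano's complexes for $d=3$ and $3\mid n$; see [Mu, §3.2].

Put $\lambda=(n-1)/d$. For $\sigma\subseteq\mathbb Z/n$ with $|\sigma|\le d$, define $\varphi:\mathbb Z\to\mathbb R$ by $\varphi(0)=0$ and
$$\varphi(t+1)-\varphi(t)=\begin{cases}1-\lambda,&t\bmod n\in\sigma,\\ 1,&\text{otherwise.}\end{cases}$$
Then $\varphi(t+n)-\varphi(t)\ge1$, with equality when $|\sigma|=d$.

Call $t$ *free for $\sigma$* if $\varphi(t)\ge\varphi(s)$ for all $s<t$. Equivalently,
$$\lambda\,|\sigma\cap[s,t)|\le t-s\qquad\text{for all } t-n<s<t.$$
Freeness depends only on $t\bmod n$, and it does not depend on whether $t\in\sigma$. Enlarging $\sigma$ creates no new free vertices.

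Free integers exist because $\varphi$ has positive drift. If $t<t'$ are consecutive free integers, then $\varphi(t')-\varphi(t)\le1$, with strict inequality unless $t'=t+1$. Hence there are at least two free residues.

**Definition.** Let $\Delta$ consist of all subsets of $\mathbb Z/n$ of size less than $d$, together with the $d$-sets that contain all their free residues.

Fix a vertex $v$. For $\sigma\ni v$, let $e(\sigma)\in(v,v+n)$ be the first free integer after $v$.

*Claim 1. A $d$-set $F\ni v$ lies in $\Delta$ if and only if $e(F)\in F$.*

One direction is immediate. For the other, suppose $t\notin F$ is free. Then $t+1$ is free and $\varphi(t+1)=\varphi(t+n)$. A further free $u\in(t+1,t+n)$ would have $\varphi(u)=\varphi(t+1)$, so $u-t-1$ would be an integer multiple of $\lambda$. This is impossible because $0<u-t-1<n-1$ and $\gcd(d,n-1)=1$. So $t$ and $t+1$ are the only free residues, and $e(F)\equiv t\notin F$.

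*Claim 2. Adding $e=e(\sigma)$ to $\sigma$ (keeping the size at most $d$), or deleting it, does not change $e(\sigma)$.*

In both cases $e$ stays free, and adding creates no free vertices. For deletion, let $s$ be the last free integer with $s\le v$. There are at least two free residues, so $s>e-n$. For $v<u<e$ we have $\varphi(u)<\varphi(s)$, and this inequality does not involve the residue $e$. So $u$ stays non-free.

By the two claims, toggling $e(\sigma)$ is an involution on the faces containing $v$. Thus $\operatorname{lk}v$ has reduced Euler characteristic zero.

Suppose $\operatorname{lk}v$ has a nonzero $(d-2)$-cycle. Choose $F-v$ in its support with $e=e(F)$ maximal. The support contains another face $F'-v$ with $F'\supset F-e$, and $e\notin F'$. Then $e(F')\ge e(F-e)=e$. Claim 1 gives $e(F')\ne e$, contradicting maximality.

The link has complete $(d-3)$-skeleton, no top homology, and reduced Euler characteristic zero. It is therefore acyclic. Lemmas 1 and 2, with $N=\binom{n-2}{d-1}$, finish the proof. ∎

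## 4. Proof of Theorem A

By Terai's and Stanley's theorems, we only need to realize vectors with $h_d<0$. Take $N=d\lfloor h_k/d\rfloor$. By Lemma 2, it suffices to construct a complex with skeleton $S_N$ and acyclic vertex links for every large multiple $N$ of $d$.

Put $x=x_1$, $n=x-1$ and $V=[n]$. Then $n\to\infty$ with $N$, and $S_N$ contains every subset of $V$ of size at most $k$.

### 4.1. The link of the last vertex

We use the sum complexes of Linial, Meshulam and Rosenthal [LMR].

**Lemma 3.** *For $m\ge s\ge1$ there is an acyclic $(s-1)$-dimensional complex containing all subsets of $[m]$ of size less than $s$, in which each $(s-1)$-set lies in at most $s$ faces of size $s$.*

*Proof.* For $y\in\mathbb Z^s$ put $[y]=e_{y_1}\wedge\dots\wedge e_{y_s}$, with indices taken modulo $m$. The product $\bigwedge_i(e_{y_i}-e_{y_i+1})$ is a cycle, so
$$\sum_{\epsilon\in\{0,1\}^s}(-1)^{|\epsilon|}\,\partial[y+\epsilon]=0.$$
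This relation has a unique term of smallest coordinate sum and a unique term of largest coordinate sum. By induction in both directions, every $\partial[y]$ is a combination of those with $0\le\sum y_i\le s-1$. Choose as top faces $s$-sets of this kind whose boundaries form a basis of this span. ∎

For $1\le i\le k$, let $T_i$ be such a complex on $V_i$, with $s=k-i+1$. Put
$$L=\bigsqcup_{i=1}^k\bigl\{\{x_2,\dots,x_i\}\cup\tau:\ \tau\in T_i\bigr\}.$$
This is a complex with the same faces of size less than $k$ as $\operatorname{lk}_{\Sigma_N}x$. Filtering by $i$ shows that $L$ is acyclic, so it is CM by Lemma 1(a). Let $\mathcal L$ be its family of facets, which are $k$-subsets of $V$. Each $(k-1)$-set lies in at most $k^2$ of them.

For a family $A$ of $k$-sets, write $A(v)=\{R-v:v\in R\in A\}$, and let $Z(A(v))$ be the space of cycles supported on $A(v)$. Put $Y_v=Z(\mathcal L(v))$.

We have $h_k(L)=0$, and $h_{k-1}(L)$ is the number of level-$k$ facets of $\Sigma_N$ containing $x$. Thus (1), applied to $L$, gives
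$$\sum_{v\in V}\dim Y_v=N-\binom{n-2}{k}.\tag{2}$$

### 4.2. Reduction to a partition into bases

Each facet avoiding $x$ will have a ridge lying in no other facet. It then affects the homology of only one vertex link, so the conditions on the different links decouple.

**Proposition 4.** *Let $N$ be a large multiple of $d$. The $k$-subsets of $V$ can be partitioned into families $A\supseteq\mathcal L$ and $B_v$ $(v\in V)$ so that, for every $v$:*

- *every $R\in B_v$ avoids $v$ and has all its $(k-1)$-subsets in $A(v)$;*
- *the cycles $\partial R$, for $R\in B_v$, form a basis of $Z(A(v))/Y_v$.*

Given such a partition, set
$$\Delta=S_N\ \cup\ (x*L)\ \cup\ \{R+v:\ v\in V,\ R\in B_v\}.$$
The link of $x$ is $L$, which is acyclic. Fix $v\in V$. The link of $v$ has the codimension-one skeleton of a CM complex, so only $\tilde H_{k-2}$ and $\tilde H_{k-1}$ need checking.

Take a $(k-2)$-cycle $x\wedge\alpha+\gamma$ of $\operatorname{lk}_\Delta v$, with $\gamma$ avoiding $x$. The cycle $\alpha$ bounds in $\operatorname{lk}_Lv$, so up to homology we may assume $\alpha=0$.

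A $(k-1)$-subset of $V-v$ outside $A(v)$ has the form $R-v$ with $v\in R\in B_u$. All other $(k-1)$-subsets of the link face $R+u-v$ lie in $A(v)$. So the cycle is homologous to an element of $Z(A(v))$. That space is spanned by $Y_v$, which bounds in $x*\operatorname{lk}_Lv$, and by the boundaries of the members of $B_v$. Hence $\tilde H_{k-2}=0$.

A $(k-1)$-cycle of the link cannot involve a face $R+u-v$ as above, since $R$ lies in only one facet of $\Delta$. It therefore has the form $x\wedge\gamma+\sum_{R\in B_v}c_RR$, with $\gamma\in Y_v$ and $\gamma+\sum c_R\,\partial R=0$. The basis property forces it to vanish.

Thus Proposition 4 implies Theorem A.

### 4.3. Proof of Proposition 4

Below, $C$ and $\kappa$ denote positive constants depending only on $d$; the value of $C$ may change from line to line. Choose $p\le\frac12$ small in terms of $d$, and then take $n$ large. The letters $\rho$ and $\rho'$ denote $(k-1)$-subsets of $V$.

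**A random start.** Independently, declare each $k$-set $R\notin\mathcal L$ to be *core* with probability $p$. Let $A_0$ be the family of core sets. Give every other $R\notin\mathcal L$ two independent, uniformly random labels.

- Its *state* is one of $d$ options: $R$ is *starred*, or $R$ *points to* one of its $k$ subsets $\rho$.
- Its *role* is one of $k+3$ options: *filling*, *counting*, *matching*, or *routing toward* one of its $k$ subsets $\rho'$.

Members of $\mathcal L$ are starred and have no role. At the end, $A$ will consist of the core sets and the starred sets.

A *slot at $\rho$* is a pair $(v,\rho)$ such that $\rho+v$ is a starred $k$-set. Slots are *open* unless we close them. Put
$$I(\rho)=\#\{\text{open slots at }\rho\}-\#\{\text{sets pointing to }\rho\}.$$

Define a digraph $D$ on the $(k-1)$-sets. It has an arc $\rho\to\rho'$ for each set that points to $\rho$ and is routing toward $\rho'\ne\rho$.

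For each $\rho$, define a graph $G_\rho$ on $V\setminus\rho$. The pair $vy$ is an edge if $\rho-z+v+y$ is core for every $z\in\rho$.

For some $\delta=\delta(d,p)>0$, the following hold with probability tending to one.

**(P1)** Each $\rho$ lies in at most $2pn$ core sets, and $|I(\rho)|\le pn$.

**(P2)** Take at most $d!$ distinct sets $\rho_i$. For each, prescribe a non-routing role and one of the states "starred" or "pointing to $\rho_i$". Then at least $\kappa n$ vertices $y\notin\bigcup\rho_i$ give every $\rho_i+y$ its prescribed labels.

**(P3)** If $X$ contains at most half of the $(k-1)$-sets, then at least $\kappa n|X|$ arcs of $D$ leave $X$, and at least that many enter it.

**(P4)** Each vertex of $G_\rho$ has at least $\delta n$ neighbours $y$ for which $\rho+y$ is a starred matching set. It also has at least $\delta n$ neighbours $y$ for which $\rho+y$ is a matching set pointing to $\rho$. Any two disjoint vertex sets of size at least $\delta n$ are joined by an edge of $G_\rho$.

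For (P1), (P2) and the degree bounds in (P4), the contributions of different $y$ are independent, and $\mathcal L$ affects only $O(1)$ values of $y$. The expectation of $I(\rho)$ is $O(1)$. Chernoff's inequality and a polynomial union bound therefore apply. The last assertion of (P4) fails for a given pair of sets with probability $e^{-\Omega(n^2)}$, and there are at most $4^n$ pairs.

For (P3), recall that the Johnson graph on $(k-1)$-sets has Laplacian spectral gap $n$. So at least $n|X|/2$ of its edges leave $X$. These edges span at least $n|X|/(2k^2)$ different $k$-sets, of which at most $k^2|X|$ lie in $\mathcal L$. Each of the others independently gives an arc leaving $X$ with probability at least $1/(2d(k+3))$. The same holds for entering arcs. The failure probability is $e^{-\Omega(n|X|)}$, and there are at most $n^{k|X|}$ families of size $|X|$.

Fix an outcome satisfying (P1)–(P4).

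**Step 1: fill the core cycles.** We use iterated cones, as in proofs of coboundary expansion [Gr]. For $\tau\subseteq V-v$, define recursively, and extend linearly,
$$\zeta_v(\tau)=\tau-\theta_v(\partial\tau)\quad(|\tau|\le k-1),\qquad \theta_v(\tau)=a_v(\tau)\wedge\zeta_v(\tau)\quad(|\tau|\le k-2).$$
Here $\zeta_v(\emptyset)=\emptyset$, and the vertices $a_v(\tau)\ne v$ are to be chosen. By induction, $\zeta_v(\tau)$ is a cycle with at most $(|\tau|+1)!$ terms, and $\partial\theta_v(\tau)=\zeta_v(\tau)$. Also $\zeta_v(\gamma)=\gamma$ for every cycle $\gamma$.

We choose the apexes so that:

(i) every set occurs in $\theta_v(\tau)$ for at most $C$ pairs $(v,\tau)$;

(ii) if $|\tau|=k-2$ and $\pi$ occurs in $\theta_v(\tau)$, then $\pi+v$ is a starred filling set.

Proceed by induction on $j=|\tau|$. By (i) for smaller sizes, each $j$-set $\pi$ occurs in $\zeta_v(\tau)$ for at most $Cn$ pairs. For each pair there are at least $\kappa n$ candidate apexes that avoid $v$ and all vertices occurring in $\zeta_v(\tau)$, and that ensure (ii) when $j=k-2$. This uses (P2).

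Treat the pairs in turn. Forbid an apex if it has already been used $M$ times with some $\pi$ occurring in the current cycle. This forbids at most $Cn/M$ apexes, so a large constant $M=M(d)$ always leaves a choice. Each $(j+1)$-set is then produced at most $(j+1)M$ times, which proves (i).

Now consider the pairs $(v,\rho)$ with $\rho+v$ core. By (i) and (P1), each $(k-1)$-set occurs in $\zeta_v(\rho)$ for at most $Cpn$ of these pairs. Treat them in turn. For each, choose a vertex $y\ne v$ such that every $\pi$ occurring in $\zeta_v(\rho)$ satisfies:

(a) $\pi+y$ is a pointing filling set, and $\pi-u+v+y$ is a starred filling set for every $u\in\pi$;

(b) for each $(k-2)$-set $\eta\subset\pi$, fewer than $\sqrt p\,n$ earlier pairs used the apex $y$ and had a term containing $\eta$;

(c) $\pi+y$ has not been taken before.

Then *take* the sets $\pi+y$ for $v$.

Such a $y$ exists. By (P2), at least $\kappa n$ vertices satisfy (a). A given $\eta$ is relevant to at most $Cpn^2$ pairs, so (b) excludes at most $C\sqrt p\,n$ vertices. If a taken set $\pi+y$ contains $\rho'$, then either $\pi=\rho'$, or $y\in\rho'$ and $\rho'-y\subset\pi$. So, throughout the process,
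$$\text{each }\rho'\text{ lies in at most }C\sqrt p\,n\text{ taken sets.}\tag{3}$$
Hence (c) also excludes at most $C\sqrt p\,n$ vertices, and a choice remains when $p$ is small.

Let $W_v$ be spanned by $Y_v$ and the boundaries of the sets taken for $v$. Since $\partial(y\wedge\zeta_v(\rho))=\zeta_v(\rho)$, we have
$$Z(A_0(v))\subseteq W_v.\tag{4}$$
If $\rho$ occurs in an element of $W_v$, then $\rho+v$ is core, is a starred filling set, or lies in $\mathcal L$. None of these sets will be changed later.

Among the sets taken for $v$, choose a subfamily $B^1_v$ whose boundaries form a basis of $W_v/Y_v$. Put these sets into $B_v$; they stop pointing.

Let $\mathrm{pr}_v$ be the projection that deletes the coordinates in $A_0(v)$. Choose a set $E_v$ of coordinates such that $\mathrm{pr}_v(W_v)$ projects isomorphically onto $K^{E_v}$. Close the slots $(v,\rho)$ with $\rho\in E_v$. By (4),
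$$\dim Y_v+|B^1_v|=\dim Z(A_0(v))+|E_v|.\tag{5}$$
If $(v,\rho)$ is closed, then $\rho+v\in\mathcal L$ or $\rho$ lies in a set taken for $v$. So (3) and (P1) give $|I(\rho)|\le C\sqrt p\,n$ for all $\rho$.

**Step 2: make the total imbalance zero.** By (P4), every $v\notin\rho$ has a neighbour in $G_\rho$. So $\partial\rho$ is the boundary of a chain supported on $A_0(v)$. Therefore
$$\dim Z(A_0(v))=|A_0(v)|-\binom{n-2}{k-2}.$$
Let $s$ be the number of starred sets. Using (5) and (2),
$$\begin{aligned}\sum_\rho I(\rho)&=ks-\sum_v|E_v|-\Bigl(\binom nk-|A_0|-s-\sum_v|B^1_v|\Bigr)\\&=d\,(s+|A_0|)-\binom nk-n\binom{n-2}{k-2}+\binom{n-2}k-N\\&=d\Bigl(s+|A_0|-\binom{n-1}{k-1}\Bigr)-N.\end{aligned}$$
This is divisible by $d$.

Changing a counting set from pointing to starred raises the total by $d$, and the reverse change lowers it by $d$. We need at most $C\sqrt p\,n^k$ such changes. By (P2), at least $n^k/C$ counting sets of each kind are available.

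Make the changes greedily, avoiding any set with a $(k-1)$-subset that already lies in at least $p^{1/4}n$ changed sets. This rule blocks at most $Cp^{1/4}n^k$ sets, so the process succeeds. Now
$$\sum_\rho I(\rho)=0,\qquad |I(\rho)|\le Cp^{1/4}n\ \text{ for all }\rho.$$

**Step 3: make every imbalance zero.** To *use* an arc $\rho\to\rho'$ of $D$, make its set point to $\rho'$ instead of $\rho$. This raises $I(\rho)$ by one and lowers $I(\rho')$ by one. Steps 1 and 2 did not touch the routing sets.

By the integral max-flow min-cut theorem, some set of arcs makes $I$ identically zero, provided that at least $-\sum_{\rho\in X}I(\rho)$ arcs leave each family $X$. We have
$$\Bigl|\sum_{\rho\in X}I(\rho)\Bigr|\le Cp^{1/4}n\min(|X|,|X^c|),$$
so (P3) gives this condition for small $p$. Use such a set of arcs.

**Step 4: match.** For each $\rho$ put
$$P_\rho=\{v:(v,\rho)\text{ is an open slot}\},\qquad Q_\rho=\{y:\rho+y\text{ points to }\rho\}.$$
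These sets are disjoint and have equal size. The matching sets and their slots are untouched. So, by (P4), the bipartite subgraph of $G_\rho$ between $P_\rho$ and $Q_\rho$ has minimum degree at least $\delta n$.

Suppose $X\subseteq P_\rho$ violates Hall's condition, and let $X'\subseteq Q_\rho$ be its set of non-neighbours. The degree bound gives $|X|>\delta n$ and $|X'|>|P_\rho\setminus X|\ge\delta n$. No edge joins $X$ to $X'$, which contradicts (P4). So there is a perfect matching. When $v$ is matched to $y$, put $\rho+y$ into $B_v$.

All $k$-sets are now assigned, and the first property in Proposition 4 holds by construction. By (4), the map
$$Z(A(v))/W_v\longrightarrow K^{A(v)\setminus A_0(v)}/\mathrm{pr}_v(W_v)$$
is injective. The sets $\rho$ with $(v,\rho)$ open form a basis of its target. The set matched to $(v,\rho)$ satisfies $\mathrm{pr}_v\,\partial(\rho+y)=\pm\rho$.

Hence the boundaries added in this step form a basis of $Z(A(v))/W_v$. Together with the boundaries of the members of $B^1_v$, they form a basis of $Z(A(v))/Y_v$. This proves Proposition 4 and Theorem A. ∎

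## 5. Proof of Theorem C

We attach handles to an acyclic CM complex. Inverting the definition of the $a_j$ gives
$$f_{i-1}=\binom di+\sum_{j=1}^i\left[\binom{d-j}{i-j}a_j+\binom di\binom{i-1}{j-1}\beta_{j-1}\right].\tag{6}$$
In particular, $h'_j$ and $f_{j-1}$ are $O(f_{i-1})$ for $1\le j\le i$. Constants in $O(\cdot)$ depend only on $d$.

Choose $\eta>0$ small in terms of $d$ and $\varepsilon$. By Erdős's theorem on complete partite subhypergraphs [Er], there is $g$ with the following property. For each $j\le d$, every subset of $[g]^j$ of density at least $\eta^2$ contains a product of $j$ sets of size $d$. The notation $o(\cdot)$ refers to $f_0\to\infty$ with $\eta$ and $g$ fixed, and it is uniform over admissible pairs.

**Parameters.** Let $c_j\ge0$ be the largest integer with $\binom{c_j+j-1}{j}\le h'_j$. Macaulay's function is strictly increasing, so admissibility gives $a_j\ge\binom{c_{j+1}+j-1}{j}$ for $j<d$. Put $c_{d+1}=0$. Then $c_1\ge\dots\ge c_d$, and
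$$\frac{c_j^j}{j!}\le h'_j\le\frac{(c_j+j)^j}{j!},\qquad a_j\ge\frac{c_{j+1}^j}{j!}.\tag{7}$$
For $1\le j\le d$ put
$$M_j=c_j+f_0^{1/(2d)},\qquad N_j=\bigl\lceil(1+\eta)^{d+1-j}M_j/g\bigr\rceil,\qquad u_j=gN_j,$$
and set $M_{d+1}=N_{d+1}=u_{d+1}=0$. We will use these estimates:

- $M_j^j=O(f_{j-1})$;
- $M_l^{l-1}=o(f_{j-1})$ for $l\le j$;
- $M_{j+1}^j=c_{j+1}^j+o(f_{j-1})$.

**The base.** Take $N_1$ disjoint groups of $g$ vertices, indexed by $[N_1]$. The *type* of a set is the set of indices of the groups it meets. Let $\Gamma$ consist of the sets of size at most $d-1$ whose type $J$ satisfies $J\subseteq[N_{|J|+1}]$. This is a complex because the $N_j$ are nonincreasing.

Let $W$ be a simplex on $d-1$ new vertices. In $W*\Gamma$, the link of every face of size at most $d-2$ is a cone. So the $(d-2)$-skeleton of $W*\Gamma$ is CM. Let $\Delta_0$ be the cone over this skeleton. It is acyclic and CM of dimension $d-1$.

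The faces of $\Gamma$ meeting fewer than $j$ groups number $o(f_{j-1})$. Therefore
$$h_j(\Delta_0)=u_{j+1}^j/j!+o(f_{j-1})\quad(1\le j\le d-1),\qquad h_d(\Delta_0)=0.\tag{8}$$

A *box of level $j$* is a $j$-set $J\subseteq[N_j]$ with $J\not\subseteq[N_{j+1}]$. Its *transversals* are the $g^j$ sets of size $j$ and type $J$. No face of $\Gamma$ has type $J$. Every set of at most $d-1$ group vertices whose type is a proper subset of $J$ lies in $\Gamma$.

The number of transversals of boxes of level $j$ is
$$t_j=\frac{u_j^j-u_{j+1}^j}{j!}+o(M_j^j)\ \ge\ \frac{c_j^j-c_{j+1}^j+\eta M_j^j}{j!}-o(M_j^j).\tag{9}$$
Now $\binom dj\beta_{j-1}=h'_j-a_j$ and $t_j=O(M_j^j)$. For small $\eta$ and large $f_0$, (7) and (9) give
$$\binom dj\beta_{j-1}\le(1-\eta^2)\,t_j.\tag{10}$$

**Handles.** In a box of level $j$, choose $d-j+1$ ordered vertices from each group. Identify them with the rows of the poset $[j]\times[d-j+1]$, and let $P$ be its order complex. This is the staircase triangulation of the product of a $(j-1)$-simplex and a $(d-j)$-simplex.

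The intersection $P_0=P\cap\Delta_0$ consists of the chains that miss a row. It triangulates the product of the boundary of the first simplex with the second simplex. Thus $H_*(P,P_0)$ is one-dimensional and lies in degree $j-1$.

The number of $i$-element chains meeting every row is $\binom{i-1}{j-1}\binom di$, as one sees by choosing first the row sizes and then the columns. In particular, a handle uses $\binom dj$ transversals.

By the choice of $g$, we can greedily pack handles with disjoint transversals in each box until fewer than $\eta^2g^j$ transversals remain. By (10), this produces at least $\beta_{j-1}$ handles of level $j$. Keep exactly $\beta_{j-1}$ of them.

**Flaps.** For $j\le d-1$, choose any number $q_j\in[0,\ t_j-\binom dj\beta_{j-1}]$ of level-$j$ transversals not used by the kept handles. For each chosen transversal $Q$, attach the simplex $P$ spanned by $Q$ and $d-j$ vertices of $W$. Its new faces are those containing $Q$. So it adds $\binom{d-j}{i-j}$ faces of size $i$, and $H_*(P,P_0)=0$ for $P_0=P\cap\Delta_0$.

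**Topology.** Let $\Delta$ be the union of $\Delta_0$, the handles and the flaps. A new face of a piece has the type of that piece's box, and every transversal inside the face belongs to that piece. So different pieces share no new faces.

The relative chain complex of $(\Delta,\Delta_0)$ therefore splits as a direct sum over the pieces. Since $\Delta_0$ is acyclic, $\Delta$ has Betti numbers $\beta$.

The same splitting holds for the links of a nonempty face $\sigma$. In each piece containing $\sigma$, the complex $\operatorname{lk}_P\sigma$ is a ball or sphere of dimension $d-1-|\sigma|$. The complex $\operatorname{lk}_{P_0}\sigma$ is void, or is a ball or sphere of one dimension less. The relative homology is thus concentrated in degree $d-1-|\sigma|$. Since $\Delta_0$ is CM and $\Delta$ is pure, $\Delta$ is Buchsbaum.

**Face numbers.** Comparing the face counts with (6) gives $a_j(\Delta)=h_j(\Delta_0)+q_j$ for $j\le d-1$. So each $a_j(\Delta)$ can be chosen, independently of the others, to be any integer in a nonempty interval $[\alpha_j,\omega_j]$.

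For large $f_0$ we have $u_j^j/j!\ge(1+\eta)h'_j$. Together with (8) and (9), this gives
$$\alpha_j\le c_{j+1}^j/j!+O(\eta f_{j-1}),\qquad \omega_j\ge a_j+\eta h'_j-o(f_{j-1}).$$
By (7), the interval contains an integer within $O(\eta f_{j-1})$ of $a_j$. Formula (6) then proves part 1.

Under the hypothesis of part 2, we have $c_{j+1}^j/j!\le\bar a_j\le a_j-\varepsilon f_{j-1}$ and $h'_j\ge\varepsilon f_{j-1}$. Hence $\alpha_j\le a_j\le\omega_j$ for small $\eta$ and large $f_0$. Choosing $a_j(\Delta)=a_j$ for every $j$ gives $f(\Delta)=f$. ∎
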